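\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}

\title{The Largest $H$-Free Subgraph\\ of a Sparse Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a strictly $2$-balanced graph, let $\alpha=(v_H-2)/(e_H-1)$, and let $p=cn^{-\alpha}$, where $c\to\infty$ and $c\le n^{\epsilon}$ for a small $\epsilon=\epsilon(H)>0$. The random greedy $H$-free process finds an $H$-free subgraph of $\GG(n,p)$ with $\Theta(n^{2-\alpha}(\ln c)^{1/(e_H-1)})$ edges. We show that this order of magnitude is best possible if and only if $H$ satisfies Sidorenko's inequality. In that case the largest $H$-free subgraph of $\GG(n,p)$ has, with high probability,
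\[
\Big(\frac12+o(1)\Big)\Big(\frac{\aut(H)\ln c}{2}\Big)^{1/(e_H-1)}n^{2-\alpha}
\]
edges. This covers $K_{r,r}$, even cycles and cubes. The main step is an entropy argument showing that the Poisson estimate for the number of $H$-free graphs with $m$ edges remains correct, on the logarithmic scale, up to the order of magnitude of the Bohman--Keevash lower bound on Tur\'an numbers. It follows that this bound cannot be improved by more than a constant factor by any sufficiently spread random construction.
\end{abstract}

\section{Introduction}

Give the edges of $K_n$ independent uniform birthtimes in $[0,1]$. The \emph{$H$-free process} examines the edges in order of birth and keeps each one that does not complete a copy of a fixed graph $H$. Let $v_H$, $e_H$ and $\aut(H)$ be the numbers of vertices, edges and automorphisms of $H$. We assume throughout that $H$ is \emph{strictly $2$-balanced}: $v_H,e_H\ge3$, and $(e_J-1)/(v_J-2)<(e_H-1)/(v_H-2)$ for every proper subgraph $J$ with $v_J\ge3$. Put
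\[
\alpha=\frac{v_H-2}{e_H-1},\qquad \rho=n^{-\alpha}.
\]
The deletion method gives an $H$-free graph with $\Omega(n^{2-\alpha})$ edges. Wolfovitz~\cite{W} showed, for regular $H$, that following the process up to time $c\rho$ gains a factor of order $(\ln c)^{1/(e_H-1)}$, where $c$ is a small power of $\ln n$. Bohman and Keevash~\cite{BK} obtained the corresponding gain with $c$ a small power of $n$. For large $r$, their estimate
\begin{equation}\label{eq:BKturan}
\ex(n,K_{r,r})=\Omega\big(n^{2-2/(r+1)}(\ln n)^{1/(r^2-1)}\big)
\end{equation}
is still the best known lower bound on the Tur\'an number of $K_{r,r}$.

Is this logarithmic gain a limitation of the greedy rule, or is it all that the randomness has to offer? The edges born by time $p$ form the random graph $\GG(n,p)$. So the question concerns $\ex(\GG(n,p),H)$, where $\ex(G,H)$ is the largest number of edges in an $H$-free subgraph of $G$. Call $H$ \emph{Sidorenko} if every symmetric nonnegative $b\times b$ matrix $w$, for every $b$, satisfies
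\begin{equation}\label{eq:sid}
b^{-v_H}\sum_{\phi:V(H)\to[b]}\ \prod_{yy'\in E(H)}w(\phi(y),\phi(y'))\ \ge\ \Big(b^{-2}\sum_{i,j}w(i,j)\Big)^{e_H}.
\end{equation}
Complete bipartite graphs, even cycles and cubes are Sidorenko~\cite{Sid,Hat}. Our main result determines $\ex(\GG(n,c\rho),H)$ asymptotically for all strictly $2$-balanced graphs with this property.

\begin{theorem}\label{thm:main}
Let $H$ be strictly $2$-balanced and Sidorenko. There is $\epsilon>0$ such that if $c\to\infty$ and $c\le n^{\epsilon}$, then with high probability
\begin{equation}\label{eq:main}
\ex(\GG(n,c\rho),H)=\Big(\frac12+o(1)\Big)\Big(\frac{\aut(H)\ln c}{2}\Big)^{1/(e_H-1)}n^{2-\alpha}.
\end{equation}
\end{theorem}

For example, the right-hand side is $(\frac12+o(1))(r!^2\ln c)^{1/(r^2-1)}n^{2-2/(r+1)}$ when $H=K_{r,r}$. Theorem~\ref{thm:main} rests on a counting result. Write
\[
\mu(m)=\frac{n^{v_H}}{\aut(H)}\Big(\frac{2m}{n^2}\Big)^{e_H},
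\qquad
\lambda(m)=\frac{\mu(m)}{m}=\frac{2}{\aut(H)}\Big(\frac{2m}{n^2\rho}\Big)^{e_H-1}.
\]
Thus $\mu(m)$ is asymptotically the expected number of copies of $H$ in a random graph with $m$ edges.

\begin{theorem}\label{thm:count}
Let $H$ be strictly $2$-balanced and Sidorenko. There is $\epsilon>0$ such that if $\lambda(m)\to\infty$ and $\lambda(m)\le2\epsilon\ln n$, then the number of $H$-free graphs on $[n]$ with $m$ edges is
\[
\binom{\binom n2}{m}\exp\big(-(1+o(1))\mu(m)\big).
\]
\end{theorem}

The upper bound in Theorem~\ref{thm:main} extends well beyond subgraphs of $\GG(n,p)$. Call a random graph $G$ on $[n]$ \emph{$p$-spread} if $\Pr[S\subseteq G]\le p^{|S|}$ for every set $S$ of edges.

\begin{corollary}\label{cor:spread}
Let $H$ and $c$ be as in Theorem~\ref{thm:main}, and let $G$ be any $c\rho$-spread random $H$-free graph. With high probability, the number of edges of $G$ is at most the right-hand side of~\eqref{eq:main}.
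\end{corollary}

In particular, no $n^{-\alpha+\epsilon}$-spread construction improves the order of magnitude in~\eqref{eq:BKturan}. Finally, the Sidorenko hypothesis is exactly what is needed. The following converse is essentially due to Nie and Spiro~\cite{NS}; we include its short proof.

\begin{proposition}\label{prop:converse}
If $H$ is strictly $2$-balanced and not Sidorenko, then there is $\xi>0$ such that, whenever $c\to\infty$ and $c\rho\le1$, with high probability $\ex(\GG(n,c\rho),H)\ge c^{\xi}n^{2-\alpha}$.
\end{proposition}

These results do not improve the known bounds on $\ex(n,K_{r,r})$ itself, and the constant $\epsilon$ given by the proof is small.

\subsection{Previous bounds}

The size of the final graph of the $H$-free process was studied by Erd\H{o}s, Suen and Winkler~\cite{ESW} and by Osthus and Taraz~\cite{OT}, among others. Its order of magnitude is $n^{2-\alpha}(\ln n)^{1/(e_H-1)}$, by~\cite{BK} and the recent preprint~\cite{MaxDeg}.

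For bipartite $H$, the theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} give $\ex(\GG(n,c\rho),H)=o(cn^{2-\alpha})$ as $c\to\infty$. Kohayakawa, Kreuter and Steger~\cite{KKS} found the order of magnitude in~\eqref{eq:main} for even cycles. Morris and Saxton~\cite{MS} used hypergraph containers to prove upper bounds of the form $n^{2-\alpha}(\ln n)^{O(1)}$ for even cycles and complete bipartite graphs, in a wider range of $c$ than ours. See Jiang and Longbrake~\cite{JL} for general bipartite graphs. To our knowledge, the correct logarithmic factor was not known for $K_{r,r}$ with $r\ge3$ or for cubes of dimension at least $3$, and the leading constant was not known even for $C_4$.

When $\lambda(m)\to0$, estimates of the form in Theorem~\ref{thm:count} go back to Janson, \L uczak and Ruci\'nski~\cite{JLR} and to Pr\"omel and Steger~\cite{PS}. Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS} recently studied the probability of being $H$-free in the critical regime, where the edge density is a constant multiple of $\rho$. Theorem~\ref{thm:count} concerns densities above that regime.

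\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Let $F$ be a uniformly random $H$-free graph with $m$ edges, and reveal its edges in random order. Suppose that a set $T$ of $i$ edges has been revealed, and let $\nu$ be the conditional distribution of the next edge. Revealing one more edge lowers the entropy of $\nu$, on average, by the mutual information between two unrevealed edges. Two such edges never complete a copy of $H$ with $T$. Their mutual information is therefore at least the probability that two \emph{independent} samples from $\nu$ do complete one.

We thus have to count copies of $H$ with two edges weighted by $\nu$ and the others in $T$. Sidorenko's inequality does not apply to such a mixed count. However, $T$ is a random sample of $F$, so $\one_T$ and $i\nu$ cannot be told apart by any test with a short description. We use this to replace $\one_T$ by $i\nu$ in the count, after which~\eqref{eq:sid} applies with no loss in the constant. Summing twice over $i$ gives the upper bound in Theorem~\ref{thm:count}. The lower bound in that theorem comes from the $H$-free process.

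The upper bound in Theorem~\ref{thm:main} is then a first moment computation. For the lower bound, we plant $F$ in $\GG(n,p)$ and resample it from its conditional distribution given the union. The entropy estimates show that the new sample is almost disjoint from the planted one. Hence almost all of it lies in $\GG(n,p)$.

\subsubsection{Comparison with previous work}

Tracking entropy while revealing random coordinates is the idea behind the pinning method. Kozma and Samotij~\cite{KS} used a conditioning argument of this kind for lower tails. Replacing a sparse set by a dense model, by testing against truncated counting functions, follows the transference approach of Conlon and Gowers~\cite{CG}. Here the dense model is the conditional distribution $\nu$ itself, and the resulting count is used to bound mutual information from below. The planting and resampling step is modelled on proofs of the spread lemma~\cite{ALWZ,FKNP}, in particular those of Tao~\cite{Tao} and of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}.

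\subsubsection{Comparison with the greedy process}

By~\cite{BK}, after $i$ edges have been accepted, the fraction of pairs still available is about $\exp(-e_H\lambda(i))$. So at time $c\rho$ the number $m$ of accepted edges satisfies $e_H\lambda(m)\sim\ln c$. By Theorem~\ref{thm:main}, the optimum satisfies $\lambda(m)\sim\ln c$. The process therefore falls short of the optimum by the constant factor $e_H^{1/(e_H-1)}$.

\subsection{Organization of the paper}

Section~\ref{sec:main} states two main lemmas and derives the results above from them. The first lemma, on the rate at which entropy is lost, is proved in Section~\ref{sec:growth}. The second, which finds a large $H$-free subgraph in $\GG(n,p)$, is proved in Section~\ref{sec:plant}.

\subsection{Basic notation and conventions}

From now on $v=v_H$, $k=e_H$ and $N=\binom n2$. Graphs on $[n]$ are identified with their edge sets. Implicit constants may depend on $H$ and on parameters declared to be fixed, and $n$ is sufficiently large. We regard $\mu$ as a function of a real variable, so that $\mu'=k\lambda$ and $\mu''(i)=k(k-1)\mu(i)/i^2$. For functions on $E(K_n)$ we write $\langle g,w\rangle=\sum_fg(f)w(f)$.

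Shannon entropy and mutual information, in natural logarithms, are denoted by $\Ent$ and $I$. We use two standard facts. First, if a distribution $P$ is supported on a set of $Q$-measure $q$, then the relative entropy of $P$ with respect to $Q$ is at least $\ln(1/q)$. Second, if every conditional distribution of $Y$ given $X$ has density at most $K$ with respect to one fixed distribution, then $I(X;Y)\le\ln K$.

\section{Main lemmas and proof of Theorem~\ref{thm:main}}\label{sec:main}

Strict $2$-balance implies that $H$ has no isolated vertices and contains a path with two edges. In particular $0<\alpha<1$. For a graph $J$ put
\[
s(J)=v_J-2-\alpha(e_J-1),\qquad\text{so that}\qquad n^{v_J-2}\rho^{e_J-1}=n^{s(J)}.
\]
For $h\in E(H)$, let $\widehat H_h$ be obtained from two disjoint copies of $H$ by identifying the corresponding ends of $h$ and then deleting $h$. It has $2v-2$ vertices and $2k-2$ edges.

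\begin{fact}\label{fact:kappa}
There is $\kappa\in(0,\alpha]$ such that $s(J)\ge\kappa$ whenever $v_J\ge3$ and $J$ is either a proper subgraph of $H$ or a subgraph of some $\widehat H_h$.
\end{fact}

\begin{proof}
There are finitely many such $J$, so it suffices to show that $s(J)>0$. For proper subgraphs of $H$ this is strict $2$-balance. Note also that $s\ge0$ on all subgraphs of $H$ with at least two vertices, and $s=\alpha-1$ on a single vertex.

Let $J\subseteq\widehat H_h$ contain $t$ ends of $h$, and let $J_1,J_2$ be its intersections with the two copies of $H-h$. We may assume that each $J_i$ has a vertex outside $h$, since otherwise $J$ is a proper subgraph of $H$. If $t=2$, then $s(J)=s(J_1+h)+s(J_2+h)+\alpha\ge\alpha$. If $t\le1$, then
\[
s(J)=s(J_1)+s(J_2)+2-t-\alpha.
\]
For $t=1$ both $J_i$ have at least two vertices, and $s(J)\ge1-\alpha$. For $t=0$ at least one of them does, and $s(J)\ge1$.
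\end{proof}

We use one result on the $H$-free process. Call a non-edge \emph{open} if adding it creates no copy of $H$.

\begin{theorem}[Bohman and Keevash {\cite[Theorem 1.4]{BK}}]\label{thm:BK}
For strictly $2$-balanced $H$ there is $\epsilon_0>0$ such that the following holds with high probability. For every $i$ with $\lambda(i)\le\epsilon_0\ln n$, the $H$-free process accepts at least $i$ edges, and after $i$ accepted edges there are $(1+o(1))Ne^{-k\lambda(i)}$ open pairs.
\end{theorem}

Except in the proof of Proposition~\ref{prop:converse}, we now assume that $H$ is Sidorenko.

\begin{definition}
Set
\[
\gamma=\frac{\kappa}{8k},\qquad
\theta=\frac{\gamma}{20k},\qquad
\epsilon=\frac12\min\Big\{\epsilon_0,\frac{\theta}{8k}\Big\},\qquad
z=n^{\theta}\rho.
\]
Let $\Phi(m)$ be the number of $H$-free graphs on $[n]$ with $m$ edges. An integer sequence $m=m(n)$ is \emph{admissible} if $\lambda(m)\to\infty$ and $\lambda(m)\le2\epsilon\ln n$. It is \emph{stable} if it is admissible and $\Phi(m-j)\le z^j\Phi(m)$ for all $0\le j\le m$.
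\end{definition}

Admissible $m$ satisfy $n^2\rho\le m\le n^2\rho\ln n$ and $m=o(\mu(m))$. Put
\[
D(m)=m\ln N-\ln\big(m!\,\Phi(m)\big)\ge0.
\]
Since $m!\binom Nm=N^me^{-O(m^2/N)}$, Theorem~\ref{thm:count} says that $D(m)=(1+o(1))\mu(m)$ for admissible $m$.

One direction follows from Theorem~\ref{thm:BK}. With probability at least $1/2$, the process has at least $\frac12Ne^{-\mu'(i)}$ choices after $i$ steps, for every $i<m$. The next edge is uniform among these choices. Counting the possible sequences of the first $m$ edges gives $m!\,\Phi(m)\ge\frac12\prod_{i<m}\frac12Ne^{-\mu'(i)}$. Hence
\begin{equation}\label{eq:Dupper}
D(m)\le(1+o(1))\mu(m)\qquad\text{for admissible $m$.}
\end{equation}

\begin{definition}\label{def:d}
Let $F$ be a uniformly random $H$-free graph on $[n]$ with $m$ edges, and let $f_1,\dots,f_m$ be its edges in uniformly random order. Put $T_i=\{f_1,\dots,f_i\}$ and
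\[
d_i=\ln N-\Ent(f_{i+1}\mid T_i)\qquad(0\le i<m).
\]
\end{definition}

Given $T_i$, the order of its edges is independent of the remaining sequence. So the chain rule and exchangeability give
\begin{equation}\label{eq:chain}
\sum_{i<m}d_i=D(m),\qquad d_0\ge0,\qquad d_{i+1}-d_i=I(f_{i+1};f_{i+2}\mid T_i)\ge0.
\end{equation}
Our two main lemmas are the following.

\begin{lemma}\label{lem:growth}
Let $m$ be stable and fix $\delta>0$. Uniformly for $\delta m\le i\le(1-\delta)m$,
\[
d_{i+1}-d_i\ge(1-o(1))\mu''(i).
\]
\end{lemma}

\begin{lemma}\label{lem:plant}
Let $m$ be stable and fix $\delta>0$. If $p<1$ and $\ln(pN/m)\ge(1+\delta)\lambda(m)$, then
\[
\EE\,\ex(\GG(n,p),H)\ge(1-o(1))m.
\]
\end{lemma}

On $[0,m]$ the function $\mu''$ is increasing and at most $k^2\lambda(m)/m$. Sum the inequality of Lemma~\ref{lem:growth}, use~\eqref{eq:chain} outside its range, and let $\delta\to0$. For stable $m$ this gives
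\begin{equation}\label{eq:profile}
d_i\ge\mu'(i)-o(\lambda(m))\qquad\text{uniformly for }0\le i<m.
\end{equation}
In particular, $D(m)\ge(1-o(1))\mu(m)$ for stable $m$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $M$ be admissible, and let $m\in\{0,\dots,M\}$ maximize $\Phi(m)z^m$. Then $\Phi(M)\le\Phi(m)z^{m-M}$. Also $M!/m!\le M^{M-m}$ and $Nz/M\ge n^{\theta/2}$. Therefore
\begin{equation}\label{eq:compare}
D(M)\ge D(m)+(M-m)\frac{\theta}{2}\ln n.
\end{equation}
By~\eqref{eq:Dupper} we have $D(M)\le4\epsilon M\ln n$, so $M-m\le8\epsilon M/\theta\le M/2$. Thus $m$ is admissible, and it is stable by its choice. Hence
\[
D(m)\ge\mu(m)-o(\mu(M))\ge(1-o(1))\mu(M)-k\lambda(M)(M-m).
\]
Since $k\lambda(M)\le\frac{\theta}{4}\ln n$, substituting in~\eqref{eq:compare} yields
\[
D(M)\ge(1-o(1))\mu(M)+(M-m)\frac{\theta}{4}\ln n.
\]
Together with~\eqref{eq:Dupper}, this proves the theorem. It also shows that
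\begin{equation}\label{eq:near}
\text{for every admissible $M$ there is a stable $m\le M$ with $m=(1-o(1))M$.}
\end{equation}
Only Lemma~\ref{lem:growth} was used here.
\end{proof}

Let $m^*$ be the positive real number with $\lambda(m^*)=\ln c$. The right-hand side of~\eqref{eq:main} is $(1+o(1))m^*$.

\begin{proof}[Proof of Corollary~\ref{cor:spread}]
Fix a small $\delta>0$, so that $m=\lceil(1+\delta)m^*\rceil$ is admissible. We have $\lambda(m)\ge(1+\delta)\ln c$ and $m\ge N\rho$. By Theorem~\ref{thm:count},
\[
\Pr[|G|\ge m]\le\Phi(m)(c\rho)^m\le\exp\Big(m\big(1+\ln c-(1-o(1))\lambda(m)\big)\Big)=o(1).\qedhere
\]
\end{proof}

\begin{fact}\label{fact:var}
The random variable $Z=\ex(\GG(n,p),H)$ satisfies $\mathrm{Var}\,Z\le\EE Z$.
\end{fact}

\begin{proof}
Let $Z_f$ be the value of $Z$ after the edge $f$ is deleted. Then $Z-Z_f\in\{0,1\}$, and the difference is $0$ unless $f$ belongs to every largest $H$-free subgraph. The Efron--Stein inequality gives $\mathrm{Var}\,Z\le\EE\sum_f(Z-Z_f)^2\le\EE Z$.
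\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A largest $H$-free subgraph of $\GG(n,c\rho)$ is $c\rho$-spread, so Corollary~\ref{cor:spread} gives the upper bound. For the lower bound, fix $\delta\in(0,1)$. By~\eqref{eq:near} there is a stable $m\le(1-\delta)m^*$ with $m=(1-\delta-o(1))m^*$. Then $\lambda(m)\le(1-\delta)\ln c$, and so
\[
\ln(c\rho N/m)=\ln c-O(\ln\ln c)\ge(1+\delta)\lambda(m).
\]
By Lemma~\ref{lem:plant} and Fact~\ref{fact:var}, with high probability $\ex(\GG(n,c\rho),H)\ge(1-o(1))m$. As $\delta$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Let $w$ be a $b\times b$ matrix violating~\eqref{eq:sid}, scaled to have entries in $[0,1]$. Its average entry $q$ lies in $(0,1)$, and the left-hand side of~\eqref{eq:sid} is at most $q^{k+\eta}$ for some $\eta>0$. Let $j$ be the least positive integer with $c^{k-1}q^{j(k-1+\eta)}\le1/8$.

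Give the vertices independent uniform labels in $[b]^j$. Retain an edge of $\GG(n,c\rho)$ whose ends have labels $y,y'$ with probability $\prod_{l\le j}w(y_l,y'_l)$, independently. The expected number of retained edges is $Nc\rho q^j$. The expected number of retained copies of $H$ is at most $n^2\rho c^kq^{j(k+\eta)}\le n^2c\rho q^j/8$. Deleting an edge from each copy gives
\[
\EE\,\ex(\GG(n,c\rho),H)=\Omega(n^2\rho\,cq^j)=\Omega\big(n^2\rho\,c^{\eta/(k-1+\eta)}\big).
\]
Now apply Fact~\ref{fact:var}, with any positive $\xi<\eta/(k-1+\eta)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:growth}}\label{sec:growth}

Let $m$ be stable and $\delta m\le i\le(1-\delta)m$. All estimates in this section are uniform in $i$. Write $T=T_i$, let $\nu$ be the conditional distribution of $f_{i+1}$ given $T$, and put
\[
x(f)=i\nu(f)=\frac{i}{m-i}\Pr[f\in F\setminus T\mid T].
\]
Both $x$ and $\one_T$ are determined by $T$ and have total mass $i$. In Section~\ref{sec:basic} we establish two basic properties of these functions. In Section~\ref{sec:transfer} we show that they are interchangeable in the subgraph counts we need. Section~\ref{sec:finish} completes the proof.

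\subsection{Comparing $x$ with $\one_T$}\label{sec:basic}

Let $u=n^{3\theta}\rho<1$, and let $\cG$ be the event that $x(f)\le u$ for all $f$.

\begin{proposition}\label{prop:bounded}
We have $\Pr[\cG]=1-o(1)$. Moreover, for every set $S$ of edges and every choice of $w_f\in\{\one_T,x\}$, $f\in S$,
\begin{equation}\label{eq:moment}
\EE\Big[\one_{\cG}\prod_{f\in S}w_f(f)\Big]\le u^{|S|}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi_T(j)$ count the $H$-free graphs with $j$ edges that contain $T$. Given $T$, the graph $F$ is uniform among the $\Phi_T(m)$ possibilities. Deleting a specified edge $f\notin T$ is injective, so
\[
\Pr[f\in F\setminus T\mid T]\le R(T):=\Phi_T(m-1)/\Phi_T(m).
\]
A given $i$-set $S$ equals $T$ with probability $\Phi_S(m)/(\binom mi\Phi(m))$. By stability,
\[
\EE R(T)\le\frac{\binom{m-1}{i}\Phi(m-1)}{\binom mi\Phi(m)}\le z.
\]
Thus $R(T)\le n^{\theta}z$ with probability at least $1-n^{-\theta}$, and in that case $x(f)\le n^{\theta}z/\delta\le u$ for all $f$.

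Similarly, if $|S'|\le m$, then $\Pr[S'\subseteq T]\le\Phi(m-|S'|)/\Phi(m)\le z^{|S'|}$. For larger $S'$ this probability is zero. Apply this to the set $S'$ of edges carrying a factor $\one_T$, and bound each factor $x$ by $u$, to get~\eqref{eq:moment}.
\end{proof}

On $\cG$, both $x$ and $\one_T$ are at most $1$. So~\eqref{eq:moment} remains valid if some edges of $S$ carry more than one factor.

\begin{proposition}\label{prop:tests}
Let $\cT$ be a deterministic finite family of functions $E(K_n)\to[0,K]$. Then
\[
\EE\max_{g\in\cT}|\langle g,\one_T-x\rangle|\le\frac K\delta\sqrt{m\ln(2|\cT|)}.
\]
\end{proposition}

\begin{proof}
Put
\[
Z_g=\langle g,\one_T\rangle-\frac{i}{m-i}\langle g,\one_{F\setminus T}\rangle
=\frac{m}{m-i}\Big(\langle g,\one_T\rangle-\frac im\langle g,\one_F\rangle\Big).
\]
Given $F$, the set $T$ is a uniform $i$-subset of $F$. Hoeffding's bound for sampling without replacement~\cite{Hoe} gives $\EE e^{tZ_g}\le\exp(t^2mK^2/(8\delta^2))$ for all real $t$. Consequently $\EE\max_g|Z_g|\le(K/\delta)\sqrt{m\ln(2|\cT|)}$. Since $\langle g,\one_T-x\rangle=\EE[Z_g\mid T]$, the result follows from Jensen's inequality.
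\end{proof}

\subsection{Transferring subgraph counts}\label{sec:transfer}

Let $G$ be a fixed graph, and let $w=(w_j)_{j\in E(G)}$ be a family of functions on $E(K_n)$. Define
\[
\Lambda_G(w)=\sum_{\phi}\prod_{j\in E(G)}w_j(\phi(j)),
\]
where $\phi$ ranges over the injections $V(G)\to[n]$. We write $\Lambda_G(x)$ if every $w_j$ equals $x$. We first treat $\widehat H_h$. By Fact~\ref{fact:kappa}, this graph is sparse enough for its copies to be counted from a small sample of the edges.

\begin{proposition}\label{prop:glued}
Let $G=\widehat H_h$, and choose $w_j\in\{\one_T,x\}$ for each $j\in E(G)$. Then
\[
\EE\big[\one_{\cG}\,|\Lambda_G(w)-\Lambda_G(x)|\big]=O(n^{2-\gamma+12k\theta}).
\]
\end{proposition}

\begin{proof}
By the triangle inequality, it is enough to bound the change $\Delta$ in $\Lambda_G(w)$ when a single weight $w_l$ is switched from $x$ to $\one_T$.

Let $\sigma=n^{-4\gamma}$. Given $T$ for which $\cG$ holds, form sets $S_j$, $j\in E(G)\setminus\{l\}$, by placing each edge $f$ in $S_j$ with probability $\sigma w_j(f)$. All these choices are independent. Define
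\[
g(f)=\rho\,\sigma^{-(e_G-1)}\big|\{\phi:\ \phi(l)=f,\ \phi(j)\in S_j\text{ for all }j\ne l\}\big|.
\]
On $\cG$ we then have
\begin{equation}\label{eq:unbiased}
\Delta=\rho^{-1}\,\EE\big[\langle g,\one_T-x\rangle\mid T\big].
\end{equation}
Let $\bar g=\min\{g,n^{\gamma}\}$. We treat $\bar g$ and $g-\bar g$ separately.

Each $S_j$ has conditional expected size $\sigma i$. By Chernoff's bound, all of them have size at most $2\sigma m$, except with probability $O(e^{-\sigma m/3})$. The exceptional event contributes negligibly, because $\sigma m\ge\sqrt n$ and $|\langle\bar g,\one_T-x\rangle|\le2n^{\gamma}m$. The function $\bar g$ is determined by the sets $S_j$ alone. So, outside the exceptional event, it belongs to a deterministic family $\cT$ with $\ln|\cT|=O(\sigma m\ln n)$. Proposition~\ref{prop:tests} gives
\begin{equation}\label{eq:low}
\EE\big[\one_{\cG}|\langle\bar g,\one_T-x\rangle|\big]
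=O\big(n^{\gamma}m\sqrt{\sigma\ln n}\big)
=O\big(n^{2-\gamma}\rho(\ln n)^{3/2}\big).
\end{equation}

Next, $0\le g-\bar g\le n^{-\gamma}g^2$. For $y\in\{\one_T,x\}$, expand $\EE[\one_{\cG}\langle g^2,y\rangle]$ as a sum over pairs of injections $\phi,\psi$ with $\phi(l)=\psi(l)$. Let $J$ be the graph of common vertices and common edges of $\phi(G)$ and $\psi(G)$. For each type of $J$ there are $O(n^{2v_G-v_J})$ pairs. At most $e_J-1$ edges $j\ne l$ satisfy $\phi(j)=\psi(j)$, so averaging over the sets $S_j$ leaves a factor of at most $\sigma^{-(e_J-1)}$. After this averaging, each of the $2e_G-e_J$ edges of $\phi(G)\cup\psi(G)$ carries at least one factor $\one_T$ or $x$. Use~\eqref{eq:moment}, together with $n^{v_G}\rho^{e_G}=n^2$ and $e_G<2k$. The pairs of type $J$ contribute
\[
O\big(\rho^2\sigma^{-(e_J-1)}n^{2v_G-v_J}u^{2e_G-e_J}\big)
=O\big(n^{2+12k\theta}\rho\cdot\sigma^{-(e_J-1)}n^{-s(J)}\big).
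\]
If $J$ is a single edge, then $\sigma^{-(e_J-1)}n^{-s(J)}=1$. Otherwise $v_J\ge3$, and this factor is at most $n^{8k\gamma-\kappa}=1$ by Fact~\ref{fact:kappa}. Therefore
\begin{equation}\label{eq:high}
\EE\big[\one_{\cG}|\langle g-\bar g,\one_T-x\rangle|\big]=O(n^{2-\gamma+12k\theta}\rho).
\end{equation}
Substituting~\eqref{eq:low} and~\eqref{eq:high} in~\eqref{eq:unbiased} completes the proof.
\end{proof}

The analogous statement for $H$ is false, since $T$ contains no copy of $H$. It becomes true when two edges of $H$ carry the weight $x$. For distinct $h,h'\in E(H)$, let $\Lambda_{h,h'}$ be $\Lambda_H(w)$ with $w_h=w_{h'}=x$ and all other weights equal to $\one_T$.

\begin{proposition}\label{prop:mixed}
For all distinct $h,h'\in E(H)$, we have $\EE[\one_{\cG}|\Lambda_{h,h'}-\Lambda_H(x)|]=o(n^2\rho)$.
\end{proposition}

\begin{proof}
Order the two ends of $h$. For distinct $a,b\in[n]$ put
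\[
g_1(a,b)=\sum_\phi x(\phi(h'))\prod_{j\ne h,h'}\one_T(\phi(j)),
\qquad
g_0(a,b)=\sum_\phi\prod_{j\ne h}x(\phi(j)),
\]
where $\phi$ ranges over the injections $V(H)\to[n]$ that send the ends of $h$ to $a$ and $b$, in order. On $\cG$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\Lambda_{h,h'}-\Lambda_H(x)|=\Big|\sum_{a\ne b}x(ab)\,(g_1-g_0)(a,b)\Big|\le un\,\|g_1-g_0\|_2.
\end{equation}

Each of $\sum g_1^2$, $\sum g_1g_0$ and $\sum g_0^2$ is a sum over pairs $\phi,\psi$ that agree on the ends of $h$. The pairs whose images have no further common vertex contribute $\Lambda_{\widehat H_h}(w)$, for a choice of weights $w$ as in Proposition~\ref{prop:glued}. We bound the expected contribution on $\cG$ of the other pairs.

If $\phi(H)\ne\psi(H)$, their intersection $J$ is isomorphic to a proper subgraph of $H$ with at least three vertices. Every edge of the union except $\phi(h)$ carries a weight. By~\eqref{eq:moment}, the pairs of type $J$ contribute
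\[
O(n^{2v-v_J}u^{2k-e_J-1})=O(n^{2-s(J)+6k\theta}).
\]
There are $O(n^v)$ pairs with $\phi(H)=\psi(H)$. For each of them, $\phi$ supplies weights on $k-1$ distinct edges, and $\psi$ supplies the additional factor $x(\psi(h'))\le u$. These pairs contribute $O(n^vu^k)=O(n^{2-\alpha+3k\theta})$. Both contributions are $O(n^{2-\kappa+6k\theta})$.

By Proposition~\ref{prop:glued}, each of the three sums therefore equals $\Lambda_{\widehat H_h}(x)$ up to an error whose expected absolute value on $\cG$ is $O(n^{2-\gamma+12k\theta})$. The main terms cancel in $\|g_1-g_0\|_2^2$, so
\[
\EE\big[\one_{\cG}\|g_1-g_0\|_2^2\big]=O(n^{2-\gamma+12k\theta}).
\]
By~\eqref{eq:CS}, the expectation in the proposition is $O(n^2\rho\cdot n^{-\gamma/2+7k\theta})$. This is $o(n^2\rho)$ because $\gamma/2=10k\theta$.
\end{proof}

\subsection{Bounding the mutual information}\label{sec:finish}

For distinct edges $f,f'$, let $X(f,f')$ count the copies of $H$ that contain $f$ and $f'$ and have all their other edges in $T$. Put
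\[
\pi=\sum_{f\ne f'}\nu(f)\nu(f')\one[X(f,f')\ge1].
\]
Given $T$, both $f_{i+1}$ and $f_{i+2}$ have distribution $\nu$, and $X(f_{i+1},f_{i+2})=0$ because $F$ is $H$-free. Their joint distribution is thus supported on a set of $(\nu\otimes\nu)$-measure at most $1-\pi$. By~\eqref{eq:chain},
\begin{equation}\label{eq:info}
d_{i+1}-d_i\ge\EE[-\ln(1-\pi)]\ge\EE[\one_{\cG}\,\pi].
\end{equation}

We use the inequality $\one[X\ge1]\ge X-X(X-1)$, valid for nonnegative integers $X$. For the first term,
\[
\sum_{f\ne f'}x(f)x(f')X(f,f')=\frac{1}{\aut(H)}\sum_{h\ne h'}\Lambda_{h,h'},
\]
where both sums are over ordered pairs. Apply~\eqref{eq:sid} to the $n\times n$ matrix with entries $x(ab)$ and zero diagonal. Its entries sum to $2i$. On $\cG$, the non-injective maps contribute $O(n^{v-1}u^k)=o(n^2\rho)$. So on $\cG$,
\[
\Lambda_H(x)\ge n^v(2i/n^2)^k-o(n^2\rho)=\aut(H)\mu(i)-o(n^2\rho).
\]
Since $\mu(i)\ge\delta^k\mu(m)\ge n^2\rho$, Propositions~\ref{prop:bounded} and~\ref{prop:mixed} give
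\[
\EE\Big[\one_{\cG}\sum_{f\ne f'}x(f)x(f')X(f,f')\Big]\ge(1-o(1))k(k-1)\mu(i).
\]

The term $X(X-1)$ counts ordered pairs of distinct copies of $H$ through $f$ and $f'$. Their intersection $J$ is a proper subgraph with at least three vertices. By~\eqref{eq:moment} and Fact~\ref{fact:kappa},
\begin{align*}
\EE\Big[\one_{\cG}\sum_{f\ne f'}x(f)x(f')X(f,f')(X(f,f')-1)\Big]
&=O\Big(\sum_Jn^{2v-v_J}u^{2k-e_J}\Big)\\
&=O(n^2\rho\cdot n^{-\kappa+6k\theta})=o(\mu(i)).
\end{align*}
As $x=i\nu$, we conclude that
\[
\EE[\one_{\cG}\,\pi]\ge(1-o(1))\frac{k(k-1)\mu(i)}{i^2}=(1-o(1))\mu''(i).
\]
With~\eqref{eq:info}, this proves Lemma~\ref{lem:growth}.\qed

\section{Proof of Lemma~\ref{lem:plant}}\label{sec:plant}

Theorem~\ref{thm:count} and~\eqref{eq:profile} depend only on Lemma~\ref{lem:growth}, so we may now use them. Let $m$ be stable, let $F$ and $T_i$ be as in Definition~\ref{def:d}, and write
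\[
\ell=\ln(N/m),\qquad \lambda_0=\lambda(m),\qquad \mu_0=\mu(m)=m\lambda_0.
\]
Since $\lambda_0\to\infty$, every error of size $O(m)$ is $o(\mu_0)$.

\subsection{The entropy of parts of $F$}

Theorem~\ref{thm:count} says that being $H$-free costs about $\lambda_0$ in entropy per edge. We show that every part of $F$ pays at least its share of this cost once the rest of $F$ is known, however the part is chosen.

\begin{proposition}\label{prop:parts}
Let $B\subseteq F$ be a random subset, with an arbitrary joint distribution with $F$, and let $A=F\setminus B$. Then
\[
\Ent(B\mid A)\le(\ell-\lambda_0)\,\EE|B|+o(\mu_0).
\]
\end{proposition}

\begin{proof}
We begin with two estimates. For $j\le m$ we have $\binom Nj\le e^{j\ell+m}$. Apply Theorem~\ref{thm:count} when $j\ge\eta m$, use $\mu(j)\le\eta^k\mu_0$ otherwise, and let $\eta\to0$. This gives $\ln\Phi(j)\le j\ell-\mu(j)+o(\mu_0)$ uniformly for $j\le m$. Let $S$ be any random $H$-free graph with at most $m$ edges. Conditioning on $|S|$ and using the convexity of $\mu$, we get
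\begin{equation}\label{eq:entupper}
\Ent(S)\le\ell\,\EE|S|-\mu(\EE|S|)+o(\mu_0).
\end{equation}
On the other hand, \eqref{eq:Dupper} and~\eqref{eq:profile} give, uniformly for $0\le i\le m$,
\[
\sum_{j<i}d_j=D(m)-\sum_{i\le j<m}d_j\le\mu(i)+o(\mu_0).
\]
Since $\Ent(T_i)=i\ln N-\sum_{j<i}d_j-\ln i!$ and $i!\le m^i$, it follows that
\begin{equation}\label{eq:entlower}
\Ent(T_i)\ge i\ell-\mu(i)-o(\mu_0).
\end{equation}

Choose the random order of $F$ independently of $B$, given $F$. Fix a positive integer $t$, and put $i_r=\lfloor rm/t\rfloor$ for $0\le r\le t$. For $0\le r<t$, let $A_r$ and $B_r$ be the parts of $A$ and $B$ that lie in $T_{i_{r+1}}\setminus T_{i_r}$. With $\beta=\EE|B|/m$, we have
\[
b_r:=\EE|B_r|=\beta(i_{r+1}-i_r).
\]
The graph $T_{i_r}\cup B_r$ is $H$-free, and it can be split into its two parts in at most $2^m$ ways. By~\eqref{eq:entupper}, \eqref{eq:entlower} and convexity,
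\begin{align*}
\Ent(B_r\mid T_{i_r})
&\le\Ent(T_{i_r}\cup B_r)+m\ln2-\Ent(T_{i_r})\\
&\le b_r\ell-\big(\mu(i_r+b_r)-\mu(i_r)\big)+o(\mu_0)\\
&\le b_r\big(\ell-\mu'(i_r)\big)+o(\mu_0).
\end{align*}
Given $A$, there are at most $t^m$ possibilities for $(A_0,\dots,A_{t-1})$. These sets, together with $B_0,\dots,B_{r-1}$, determine $T_{i_r}$. Hence
\begin{align*}
\Ent(B\mid A)&\le m\ln t+\sum_{r<t}\Ent(B_r\mid T_{i_r})\\
&\le\beta m\ell-\beta\sum_{r<t}(i_{r+1}-i_r)\mu'(i_r)+o(\mu_0).
\end{align*}
The last sum is a left Riemann sum for the increasing function $\mu'$, and it is at least $\mu_0-(m/t+1)k\lambda_0$. Thus $\Ent(B\mid A)\le\beta m(\ell-\lambda_0)+k\mu_0/t+o(\mu_0)$. Since $t$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Planting and resampling}

Let $F_0$ be a uniformly random $H$-free graph with $m$ edges, let $W$ be an independent copy of $\GG(n,p)$, and put $Y=F_0\cup W$. Draw $F$ from the conditional distribution of $F_0$ given $Y$, conditionally independently of $(F_0,W)$. Then $F$ is again a uniformly random $H$-free graph with $m$ edges, and $F\subseteq Y$. Put
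\[
A=F\cap F_0,\qquad B=F\setminus F_0.
\]
The graph $B$ is an $H$-free subgraph of $W$, so it suffices to show that $\EE|B|\ge(1-o(1))m$. We do this by estimating $\Ent(F\mid Y)$ in two ways. Write $L=\ln(pN/m)=\ell-\ln(1/p)$.

Given $F_0$, the distribution of $Y$ has density at most $p^{-m}$ with respect to that of $\GG(n,p)$. Hence $I(F_0;Y)\le m\ln(1/p)$. By~\eqref{eq:entlower} with $i=m$,
\begin{equation}\label{eq:postlower}
\Ent(F\mid Y)=\Ent(F_0)-I(F_0;Y)\ge m(L-\lambda_0)-o(\mu_0).
\end{equation}

For the upper bound, note that $A\subseteq F_0$ and that $W$ is independent of $F_0$. Therefore
\[
I(A;W)\le I(A;W\mid F_0)\le m\ln2.
\]
Given $B$, the graph $W$ is confined to an event of probability $p^{|B|}$, so $I(B;W)\ge\EE|B|\ln(1/p)$. It follows that
\[
I(B;W\mid A)=I(A,B;W)-I(A;W)\ge\EE|B|\ln(1/p)-m\ln2.
\]
Using conditional independence and then Proposition~\ref{prop:parts}, we obtain
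\begin{align*}
\Ent(F\mid Y)=\Ent(F\mid F_0,W)
&\le\Ent(A\mid F_0)+\Ent(B\mid A,W)\\
&\le m\ln2+\Ent(B\mid A)-I(B;W\mid A)\\
&\le(L-\lambda_0)\,\EE|B|+o(\mu_0).
\end{align*}
Comparison with~\eqref{eq:postlower} gives $(m-\EE|B|)(L-\lambda_0)\le o(m\lambda_0)$. By hypothesis $L-\lambda_0\ge\delta\lambda_0$, so $m-\EE|B|=o(m)$. This proves Lemma~\ref{lem:plant}.\qed

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{BK} T. Bohman and P. Keevash, The early evolution of the $H$-free process, \emph{Invent. Math.} 181 (2010), 291--336.

\bibitem{CG} D. Conlon and W. T. Gowers, Combinatorial theorems in sparse random sets, \emph{Ann. of Math.} 184 (2016), 367--454.

\bibitem{ESW} P. Erd\H{o}s, S. Suen and P. Winkler, On the size of a random maximal graph, \emph{Random Structures Algorithms} 6 (1995), 309--318.

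\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{Hat} H. Hatami, Graph norms and Sidorenko's conjecture, \emph{Israel J. Math.} 175 (2010), 125--150.

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, An exponential bound for the probability of nonexistence of a specified subgraph in a random graph, in \emph{Random Graphs '87}, Wiley, 1990, 73--87.

\bibitem{JPPS} M. Jenssen, W. Perkins, A. Potukuchi and M. Simkin, The replica symmetric solution for hypergraph independent sets in the critical regime, arXiv:2610.10433.

\bibitem{JL} T. Jiang and S. Longbrake, Balanced supersaturation and Tur\'an numbers in random graphs, \emph{Adv. Comb.} (2024).

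\bibitem{KKS} Y. Kohayakawa, B. Kreuter and A. Steger, An extremal problem for random graphs and the number of graphs with large even-girth, \emph{Combinatorica} 18 (1998), 101--120.

\bibitem{KS} G. Kozma and W. Samotij, Lower tails via relative entropy, \emph{Ann. Probab.} 51 (2023), 665--698.

\bibitem{MS} R. Morris and D. Saxton, The number of $C_{2\ell}$-free graphs, \emph{Adv. Math.} 298 (2016), 534--580.

\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, A second moment proof of the spread lemma, arXiv preprint, 2022.

\bibitem{NS} J. Nie and S. Spiro, Sidorenko hypergraphs and random Tur\'an numbers, arXiv preprint, 2023.

\bibitem{OT} D. Osthus and A. Taraz, Random maximal $H$-free graphs, \emph{Random Structures Algorithms} 18 (2001), 61--82.

\bibitem{PS} H. J. Pr\"omel and A. Steger, Counting $H$-free graphs, \emph{Discrete Math.} 154 (1996), 311--315.

\bibitem{Sch} M. Schacht, Extremal results for random discrete structures, \emph{Ann. of Math.} 184 (2016), 333--365.

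\bibitem{Sid} A. Sidorenko, A correlation inequality for bipartite graphs, \emph{Graphs Combin.} 9 (1993), 201--204.

\bibitem{Tao} T. Tao, The sunflower lemma via Shannon entropy, blog post, 2020.

\bibitem{W} G. Wolfovitz, Lower bounds for the size of random maximal $H$-free graphs, \emph{Electron. J. Combin.} 16 (2009), R4.

\bibitem{MaxDeg} \emph{The maximum degree of $H$-free process}, arXiv:2612.09053.

\end{thebibliography}

\end{document}
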